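\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{latexsym,amsfonts,amsmath}

\newtheorem{condition}{Condition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{On the drift criterion for nonexplosion of nonhomogeneous\\
Markov pure jump processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\par\noindent{\bf Abstract:}
We give a short, self-contained proof of Y.~Zhang's drift criterion for
nonhomogeneous Markov pure jump processes. The drift condition implies
nonexplosion on every Borel state space, and the converse holds on locally
compact spaces under weak Feller and local boundedness assumptions. Sufficiency
follows from a maximum principle. For necessity, we make the discounted jump
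chain lazy near infinity and add up a subsequence of its survival
probabilities. This yields a drift function which is moreover continuous. No
recurrence theory and no hitting times are used.
\bigskip

\par\noindent{\bf Keywords:} Drift function. Lazy Markov chain. Markov pure jump
process. Nonexplosion
\bigskip

\par\noindent{\bf AMS 2000 subject classification:} 60J75. 60J27

\section{Introduction}

This paper gives a simpler proof of the main theorem of Zhang \cite{Zhang},
namely Theorem 3.2 there. (We use the numbering of the arXiv version.) The
theorem concerns the minimal jump process of a conservative, stable,
time-dependent $Q$-function on a Borel space. It says that a drift condition
rules out explosion, and that, under topological assumptions, every
nonexplosive process satisfies that condition.

For homogeneous chains on a denumerable space, Feller \cite{Feller} and Reuter
\cite{Reuter} characterized nonexplosion by the absence of nonzero bounded
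nonnegative solutions to $QU=\alpha U$, where $\alpha>0$. Chen
\cite{Chen1986} found a sufficient drift condition on general state spaces,
using approximation by processes with bounded rates. Spieksma \cite{Spieksma}
proved its necessity on denumerable spaces. Her proof, like the variant in
\cite{Chen2015}, passes to an auxiliary discrete-time chain and then invokes
the drift criterion for recurrence, whose necessity goes back to Mertens,
Samuel-Cahn and Zamir \cite{MSZ}. In geometry the drift condition is known as
the Khas'minskii test. See Huang \cite{Huang} for its sufficiency on weighted
graphs, and Mari and Valtorta \cite{MV} and Shteynberg and Wojciechowski
\cite{SW} for converses on manifolds and on weighted graphs, respectively.
(We have not been able to consult the proof in the recent preprint \cite{SW},
whose setting is discrete and homogeneous.)

For time-dependent rates on a denumerable space, sufficient conditions are due
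to Zheng and Zheng \cite{ZZ} and Chow and Khasminskii \cite{CK}. Zhang
\cite{Zhang} treated Borel spaces and obtained the converse. That proof, the
only one we know in this generality, identifies nonexplosion with the Harris
recurrence of a space-time chain. It then takes sufficiency from Theorem 8.4.3
of Meyn and Tweedie \cite{MT}, and necessity from a modification of the proof
of their Theorem 9.4.2.

Our contribution is a direct construction of the drift function. Let $K$ be
the discounted one-jump kernel, so that the drift inequality reads $KV\le V$.
We take a continuous function $0<\chi\le 1$ vanishing at infinity and put
\[
L=(1-\chi)I+\chi K,\qquad V=\sum_{k=1}^\infty L^{m_k}1,
\]
where $(m_k)$ grows fast enough. The kernels $K$ and $L$ have the same drift
inequality, while the bound $L^m1\ge(1-\chi)^m$ forces $V$ to tend to infinity.
The kernel $K$ is the one used in \cite{Spieksma,Zhang}, and the idea of summing
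supersolutions along a sparse subsequence comes from \cite{MSZ,MT}. Lazy chains
are a standard device, but we have not seen them used for this purpose. For
sufficiency we adapt the familiar maximum principle argument for the
Khas'minskii test, cf.\ \cite{Huang}. Apart from elementary topology, the whole
proof needs only the monotone and dominated convergence theorems and Dini's
theorem.

Section \ref{SecDef} describes the process and the kernel $K$. Section
\ref{SecMain} states and proves the theorem, compares the proof with the earlier
one, and treats the homogeneous case. Section \ref{SecConc} concludes. The one
auxiliary lemma is proved in the appendix.

\section{Definitions, notations and basic facts}\label{SecDef}

Fix a nonempty Borel space $S$ and write $E:=[0,\infty)\times S$. All sets,
functions and kernels are Borel measurable, except possibly projections. For
nonnegative quantities we put $\inf\emptyset=\infty$ and $\sup\emptyset=0$.

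\begin{definition}
A (conservative stable) $Q$-function is a finite signed kernel $q(dy|x,t)$ on
$S$, with $x\in S$ and $t\ge0$, such that $q(S|x,t)=0$, the kernel
$\tilde q(\Gamma|x,t):=q(\Gamma\setminus\{x\}|x,t)$ is nonnegative, and the jump
rate $q_x(t):=\tilde q(S|x,t)$ satisfies
$\bar q_x:=\sup_{t\ge0}q_x(t)<\infty$ for every $x\in S$.
\end{definition}

We fix a $Q$-function $q$. Under $\mathbb P_x$, the jump moments and post-jump
states $(t_n,x_n)$ form a Markov chain started at $(0,x)$. From a point
$(v,z)\in E$ this chain moves to $(t,y)\in(v,\infty)\times S$ according to the
measure
\begin{equation}\label{law}
e^{-\int_v^t q_z(s)ds}\,\tilde q(dy|z,t)\,dt,
\end{equation}
and with the remaining probability to an absorbing point $(\infty,x_\infty)$.
The minimal Markov pure jump process is given by $X_t:=x_n$ for
$t_n\le t<t_{n+1}$. (In \cite{Zhang} the same law is specified by its
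compensator, which is $\tilde q(dy|x_n,t)dt$ on $(t_n,t_{n+1}]$. The two
standard descriptions are equivalent; see \cite{Jacod}.)

\begin{definition}
Let $t_\infty:=\lim_n t_n$. The process $(X_t)$ is nonexplosive if
$\mathbb P_x(t_\infty=\infty)=1$ for every $x\in S$.
\end{definition}

Given $\alpha>0$, discounting (\ref{law}) at rate $\alpha$ produces a kernel
$K=K_\alpha$ on $E$:
\begin{equation}\label{K}
Kf(v,x):=\int_v^\infty e^{-\int_v^t(\alpha+q_x(s))ds}
\int_S f(t,y)\,\tilde q(dy|x,t)\,dt .
\end{equation}
This is the restriction to $E$ of the transition probability $p^\alpha$ of
\cite{Zhang}. We have
$q_x(t)\le\frac{\bar q_x}{\alpha+\bar q_x}(\alpha+q_x(t))$, and
$(\alpha+q_x(t))e^{-\int_v^t(\alpha+q_x(s))ds}$ integrates to $1$ over $t>v$.
Therefore
\begin{equation}\label{K1}
K1(v,x)\le\frac{\bar q_x}{\alpha+\bar q_x}<1 .
\end{equation}

The following lemma is the Feller--Reuter criterion in the present setting,
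cf.\ Theorem 3.1(b) of \cite{Zhang}.

\begin{lemma}\label{Lem}
Fix any $\alpha>0$. The process $(X_t)$ is nonexplosive if and only if $U=0$ is
the only function $U:E\to[0,1]$ with $KU=U$.
\end{lemma}
\par\noindent\textit{Proof.} A short direct proof is in the appendix.
$\hfill\Box$

\section{Explosion and nonexplosion}\label{SecMain}

Here are Condition 3.1 and Theorem 3.2 of \cite{Zhang}, written in terms of $K$.
The only change is that part (b) of the theorem also asserts the continuity
of $V$.

\begin{condition}\label{Cond}
There are sets $\tilde S_1\subseteq\tilde S_2\subseteq\cdots\subseteq E$ and a
function $V:E\to[0,\infty)$ with the following properties.
\begin{itemize}
\item[(a)] $\bigcup_n\tilde S_n=E$.
\item[(b)] $b_n:=\sup_{x\in S_n}\bar q_x<\infty$ for every $n$, where $S_n$ is
the projection of $\tilde S_n$ on $S$.
\item[(c)] $\inf_{E\setminus\tilde S_n}V\uparrow\infty$ as $n\uparrow\infty$.
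\item[(d)] $K_\alpha V\le V$ on $E$ for some $\alpha>0$.
\end{itemize}
\end{condition}

\begin{theorem}\label{Thm}
\begin{itemize}
\item[(a)] Condition \ref{Cond} implies that $(X_t)$ is nonexplosive.
\item[(b)] Let $S$ be a locally compact separable metric space, and let
$\bar q_x$ be bounded on each compact subset of $S$. Assume that, for some
$\alpha>0$, the function $K_\alpha f$ is continuous whenever $f$ is bounded and
continuous on $E$. If $(X_t)$ is nonexplosive, then Condition \ref{Cond} holds
with this $\alpha$, with compact sets $\tilde S_n=[0,n]\times S_n$, and with a
continuous function $V$ which is bounded on each $\tilde S_n$.
\end{itemize}
\end{theorem}

\par\noindent\textit{Proof.}
(a) Suppose that the process explodes. Lemma \ref{Lem}, with $\alpha$ from
Condition \ref{Cond}(d), gives a nonzero $U:E\to[0,1]$ with $KU=U$. As $V$ is
finite, we can fix $\varepsilon>0$ so small that
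$M:=\sup_E(U-\varepsilon V)\in(0,1]$. Since $KV\le V<\infty$,
\[
U-\varepsilon V\le K(U-\varepsilon V)\le M\,K1 .
\]
By Condition \ref{Cond}(c), there is an $n$ such that $U-\varepsilon V\le0$
outside $\tilde S_n$. Now (\ref{K1}) gives the contradiction
\[
M=\sup_{\tilde S_n}\,(U-\varepsilon V)\le M\frac{b_n}{\alpha+b_n}<M .
\]

(b) Choose a continuous $w:S\to[1,\infty)$ whose sublevel sets
$S_n:=\{w\le n\}$ are compact. (Take $w=1$ if $S$ is compact. Otherwise take
$w=1+1/d(\cdot,\partial)$, where $d$ metrizes the one-point compactification
$S\cup\{\partial\}$.) Put
\[
\chi(v,x):=\frac1{\max\{v,w(x)\}}\in(0,1],\qquad
\tilde S_n:=\{\chi\ge1/n\}=[0,n]\times S_n .
\]
These compact sets satisfy Condition \ref{Cond}(a) and (b). Define
\[
Lf:=(1-\chi)f+\chi Kf,\qquad u_m:=L^m1 .
\]
The operator $L$ is positive, preserves bounded continuous functions, and
satisfies $L1\le1$. Hence the functions $u_m$ are continuous and decrease to a
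limit $U:E\to[0,1]$. Since $\chi>0$, the identity
\begin{equation}\label{key}
u_m-u_{m+1}=\chi\,(u_m-Ku_m)
\end{equation}
shows that $Ku_m\le u_m$. Letting $m\to\infty$ in (\ref{key}) gives $KU=U$ by
dominated convergence, so $U=0$ by Lemma \ref{Lem}.

By Dini's theorem, continuous functions that decrease to zero on a compact set
do so uniformly. Thus for each $k\ge1$ there is an $m_k\ge1$ with
$u_{m_k}\le2^{-k}$ on $\tilde S_k$. Set
\[
V:=\sum_{k=1}^\infty u_{m_k}.
\]
The series converges uniformly on each $\tilde S_n$, and the interiors of these
sets cover $E$. So $V$ is finite, continuous, and bounded on each $\tilde S_n$.
Summing the inequalities $Ku_{m_k}\le u_{m_k}$ gives Condition \ref{Cond}(d).
Finally, $u_{m+1}\ge(1-\chi)u_m$ implies $u_m\ge(1-\chi)^m$. Hence, by monotone
convergence,
\[
\inf_{E\setminus\tilde S_n}V\ \ge\ \sum_{k=1}^\infty\Big(1-\frac1n\Big)^{m_k}
\ \uparrow\ \sum_{k=1}^\infty1=\infty\qquad\text{as }n\uparrow\infty,
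\]
which is Condition \ref{Cond}(c). $\hfill\Box$\bigskip

Let us explain where the saving comes from. The construction of \cite{MSZ,MT},
on which \cite{Zhang} relies, adds up the probabilities of leaving large sets
before absorption. These equal $1$ near infinity, but they need not be
continuous. To make them uniformly small on compact sets, one cuts the paths at
a finite horizon and applies a semicontinuity argument to each of the two
resulting terms, first in the horizon and then in the set. The survival
probabilities $K^m1$ have the opposite defect: they are continuous, but they may
be small near infinity.

The functions $u_m$ have both of the required properties. They are the survival
probabilities of the chain which stays put with probability $1-\chi$ and
otherwise makes a $K$-step. This chain hardly moves when it is far out, so
$u_m$ tends to $1$ at infinity whatever $K$ does there. The single identity
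(\ref{key}) then provides both the drift inequality and the equation for the
limit.

The other ingredients of the proof in \cite{Zhang} are no longer needed either.
These are the transition function and its Chapman--Kolmogorov equation, the
transformed $Q$-function, the representation of the resolvent as an absorption
probability, and the recurrence criterion in terms of petite sets.

We close this section with the homogeneous case, where the same proof gives
Chen's condition and its converse, that is, Theorem 3.3(a) and (b) of
\cite{Zhang}.

\begin{corollary}
Let $q(dy|x,t)=q(dy|x)$ be independent of $t$.
\begin{itemize}
\item[(a)] The process is nonexplosive if there are sets $S_n\uparrow S$, a
function $V:S\to[0,\infty)$ and an $\alpha>0$ such that, for all $n$ and all
$x\in S$,
\begin{equation}\label{chen}
\sup_{y\in S_n}q_y<\infty,\qquad \int_SV(y)q(dy|x)\le\alpha V(x),
\end{equation}
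and $\inf_{S\setminus S_n}V\uparrow\infty$.
\item[(b)] Let $S$ be a locally compact separable metric space. Assume that
$q_x$ and $\int_Sf(y)q(dy|x)$ are continuous in $x$ for every bounded continuous
$f$. If the process is nonexplosive, then for every $\alpha>0$ the condition in
(a) holds with compact sets $S_n$ and a continuous function $V$.
\end{itemize}
\end{corollary}

\par\noindent\textit{Proof.}
If $f$ does not depend on time, then neither does
\[
Kf(x)=\frac1{\alpha+q_x}\int_Sf(y)\tilde q(dy|x).
\]
Thus the second inequality in (\ref{chen}) is $KV\le V$, and (a) is Theorem
\ref{Thm}(a) with $\tilde S_n=[0,\infty)\times S_n$. In (b), $K$ preserves
bounded continuous functions on $S$, and $q_x$ is bounded on compact sets.
Repeat the proof of Theorem \ref{Thm}(b) with $\chi:=1/w$ and with $S_n$ in
place of $\tilde S_n$. All the functions $u_m$, and hence $V$, then depend on
$x$ only. $\hfill\Box$

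\section{Conclusion}\label{SecConc}

Both halves of Zhang's drift criterion follow directly from the equation $KU=U$.
A drift function excludes nonzero solutions with values in $[0,1]$ by a maximum
principle. Conversely, when there are no such solutions, the iterates $L^m1$ of
a lazy version of $K$ decrease to zero, and a subsequence of them sums to a
drift function. The hypotheses are those of \cite{Zhang}, and the resulting
drift function is in addition continuous.

\appendix
\section{Appendix}

\par\noindent\textit{Proof of Lemma \ref{Lem}.}
By (\ref{K1}), the functions $K^n1$ decrease to a limit $h:E\to[0,1]$, and
$Kh=h$ by dominated convergence. Every solution $U:E\to[0,1]$ of $KU=U$
satisfies $U=K^nU\le K^n1$, and so $U\le h$. It therefore suffices to show that
nonexplosion is equivalent to $h=0$.

Comparing (\ref{law}) with (\ref{K}), we have for every bounded $f$
\[
\mathbb E_x\big[e^{-\alpha t_{n+1}}f(t_{n+1},x_{n+1})\big]
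=\mathbb E_x\big[e^{-\alpha t_n}Kf(t_n,x_n)\big],
\]
where an integrand is read as $0$ when its time argument is infinite. Iterating
gives $K^n1(0,x)=\mathbb E_x[e^{-\alpha t_n}]$, whence
$h(0,x)=\mathbb E_x[e^{-\alpha t_\infty}]$. So nonexplosion means exactly that
$h(0,\cdot)=0$. Finally, keeping only the part $t>v$ of the integral that
defines $Kh(0,x)$, we get
\[
h(0,x)=Kh(0,x)\ge e^{-\int_0^v(\alpha+q_x(s))ds}\,Kh(v,x)
\ge e^{-(\alpha+\bar q_x)v}\,h(v,x)
\]
for all $(v,x)\in E$. Hence $h(0,\cdot)=0$ if and only if $h=0$. $\hfill\Box$

\end{document}
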